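\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\KK}{\mathscr{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\px}{\partial_x}
\newcommand{\pu}{\partial_u}
\newcommand{\pth}{\partial_\theta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the universal unfolding theorem for Hopf-zero
singularities with leading solenoidal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gazor and Sadri obtained a parametric orbital normal form and a universal
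asymptotic unfolding for Hopf-zero singularities whose leading terms are
solenoidal. We give a short, self-contained proof. Applying vector fields to
the first integral of the leading part turns the homological equation into a
bidiagonal system, and a single Lie bracket supplies the remaining
eliminations. The parameters and the phase are handled in the same induction,
and no computer algebra is needed. The bracket also reveals a resonant case in
which the original normal form lacks one term. We restore this term and prove
that it cannot be removed. The truncated universal unfolding is not affected.

\medskip\noindent{\it Keywords:} Hopf-zero singularity; orbital normal form;
universal asymptotic unfolding; solenoidal vector fields.

\medskip\noindent{\it 2020 Mathematics Subject Classification:} 34C20; 37G05.
\end{abstract}

\section{Introduction}

A universal unfolding replaces all small perturbations of a singular system by
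one explicit family, in which bifurcations can be located and controlled. This
paper concerns such a family for the formal system
\begin{equation}\label{sys}
\dot x=f(x,y,z,\mu),\qquad \dot y=z+g(x,y,z,\mu),\qquad \dot z=-y+h(x,y,z,\mu),
\end{equation}
where $\mu=(\mu_1,\dots,\mu_\ell)$ and, at $\mu=0$, the series $f,g,h$ have no
constant or linear terms.

Put $u=\rho^2=y^2+z^2$ and $\pth=z\partial_y-y\partial_z$. By the classical
Poincar\'e--Dulac theorem with parameters (see \cite{Mur}), a formal
$\mu$-dependent change of coordinates makes \eqref{sys} {\it symmetric}, that
is, invariant under rotations about the $x$-axis. Its vector field is then
\[
v=\pth+w,\qquad w=A\px+Bu\pu+C\pth,\qquad A,B,C\in\OO:=\R[[x,u,\mu]].
\]
We call $A\px+Bu\pu$ the {\it amplitude}. Let
\[
F_k:=x^{k+1}\px-(k+1)x^ku\pu\quad(k\ge-1),\qquad
E_k:=x^k(x\px+u\pu)\quad(k\ge0).
\]
In \cite{GS} the fields $2u\px$, $F_k$, $E_k$ and $x^k\pth$ are written
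$F^{-1}_0$, $F^k_k$, $E^k_k$ and $\Theta^k_k$. Our hypothesis is that of
\cite[Theorem 4.1]{GS}: in suitable coordinates the amplitude at $\mu=0$ is
\begin{equation}\label{hyp}
2u\px+\sum_{k\ge r}a_kF_k+\sum_{k\ge s}b_kE_k,
\qquad a_rb_s\ne0,\quad 1\le r<s<\infty .
\end{equation}
Throughout, $m:=r+1$, and $\equiv_{2m}$ denotes congruence modulo $2m$.

{\it Equivalence} is generated by the three kinds of transformation used in
\cite[Sections 3 and 4]{GS}:
\begin{itemize}
\item[(T1)] symmetric formal changes of coordinates depending on $\mu$, which
may shift the origin when $\mu\neq0$;
\item[(T2)] time rescalings in the rotating frame $\theta-t$, that is,
$w\mapsto Tw$ for a unit $T\in\OO$;
\item[(T3)] time rescalings $v\mapsto Tv$, where $T\in\OO$ equals $1$ on the
axis $u=0$.
\end{itemize}
When the normalization is finished, a constant $\omega_0(\mu)$ left in
$\dot\theta-1$ is discarded by passing to the angle $\theta-\omega_0t$. This
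constant is discarded in \cite{GS} too. Section \ref{secEx} shows that some
convention on rotating frames is unavoidable, and that the results on the
amplitude do not depend on it.

\begin{defn}[after {\cite[Definition 1.1]{GS}}]\label{def}
A family $v(\cdot,\nu)$ is an {\it $n$-universal asymptotic unfolding normal
form} for a field $v_0$ when the following hold.
\begin{itemize}
\item[(a)] Modulo terms of degree greater than $n$, every perturbation of $v_0$
is equivalent to $v(\cdot,\nu(\mu))$ for a polynomial map $\nu$ with $\nu(0)=0$.
\item[(b)] The $n$-jet of $v(\cdot,0)$ is that of the simplest normal form of
$v_0$.
\item[(c)] The $n$-jet of $v(\cdot,\nu)$ is that of the simplest normal form of
the general perturbation of $v_0$ by monomials of degree at most $n$.
\end{itemize}
A normal form is {\it simplest} when no combination of its retained terms is
removable; see Section \ref{secGr}.
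\end{defn}

Unique normal forms for Hopf-zero singularities with a generic quadratic part
are given in \cite{CWY}. The fields $F_k$ and $E_k$ come from Gazor and
Mokhtari \cite{GM1,GM2}. An orbital normal form that retains two arbitrary
series in the amplitude is derived in \cite{AFGG}. The only earlier proof of the
present theorem known to us is the one in \cite{GS}. It builds on formulas from
\cite{GM1,GM2}, constructs generators as explicit double sums, and uses two
summation identities checked by {\sc Maple}.

The ideas we use instead come from the theory of planar singularities. The
reduction of the homological equation to an equation for functions belongs to
the work on nilpotent and quasi-homogeneous fields in
\cite{Lor,SZ1,Paul,AGG,SZ2}. A final reduction by the Euler field multiplied by
functions of the Hamiltonian is carried out by Paul \cite{Paul}. The resonance
found below has a counterpart in the classification of generalized cusps
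\cite{Lor,SZ1}, and uniqueness arguments by leading terms go back to Baider
\cite{Bai}. We adapt these ideas to an invariant axis, a phase and parameters.
No result of those papers is assumed.

We prove in Theorem \ref{main} that \eqref{sys} is equivalent to a system in
which, apart from $E_s$, the field $E_k$ occurs only for $k$ in
\begin{equation}\label{K}
K:=\{k\ge0 \mid k\not\equiv_{2m}-1\}\setminus
\{s+2mj\mid j\ge0,\ 2mj\ne s-r\},
\end{equation}
and that the $(s+1)$-jet of this system is a universal asymptotic unfolding. For
$s\not\equiv_{2m}r$, the set $K$ is exactly the index set of
\cite[Theorem 4.1]{GS}. For $s\equiv_{2m}r$ it has one more element, $2s-r$.
{\it In that case part I of the theorem in \cite{GS} is false as printed}; see
Example \ref{counter}. The argument there needs the coefficient computed in
\cite[Lemma 3.9]{GS} to be nonzero, and this is not checked. Part II needs no
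change.

Section \ref{secGr} sets up the grading. Section \ref{secRem} determines the
removable terms, and Section \ref{secUn} proves the theorem. Section
\ref{secEx} gives the counterexample and examines the choice of equivalence.

\section{Time rescaling and grading structure}\label{secGr}

Apply (T3) with $T=(1-uC)^{-1}$, and then (T2) with $T^{-1}$. The result is
\[
T^{-1}(Tv-\pth)=w+uC\pth .
\]
Thus, given (T2), the transformations (T3) amount to adding arbitrary multiples
of $u\pth$. These multiples form a Lie ideal and an $\OO$-submodule. We
therefore work in the space $\LL$ of symmetric fields {\it modulo
$\OO\,u\pth$}, and use only (T1) and (T2).

Assign the weights
\[
\delta(x)=1,\qquad\delta(u)=m,\qquad\delta(\mu_l)=s+2,\qquad
\delta(\px)=-1,\qquad\delta(\pu)=-m,\qquad\delta(\pth)=s+1 .
\]
Weights add under products and brackets, and $F_k$ and $E_k$ have weight $k$.
The {\it leading term} of a nonzero series is its homogeneous part of lowest
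weight, and the weight of the series is that of its leading term. Spans and
direct sums are understood weight by weight.

Let $a:=\operatorname{sign}a_r$ and
\[
H:=u^2+ax^mu,\qquad X:=H_u\px-H_x\pu=2u\px+aF_r .
\]
These are homogeneous of weights $2m$ and $r$, and $XH=0$. Call $w$
{\it prepared} if
\[
w=X+\beta E_s+(\text{terms of weight}>s),\qquad \beta\in\R\setminus\{0\}.
\]

\begin{lem}\label{prep}
Under the hypothesis \eqref{hyp}, $w$ is equivalent to a prepared field.
\end{lem}

\begin{proof}
The field $2u\px+\sum a_kF_k$ has the Hamiltonian $u^2+u\sum a_kx^{k+1}$. Write
$\sum a_kx^{k+1}=a\,\xi(x)^m$ with $\xi'(0)=c>0$. Take $\xi$ as the new
coordinate $x$ and divide $w$ by $\xi'$. The Hamiltonian part becomes exactly
$X$, and $\sum b_kE_k$ becomes $b_sc^{-s-1}E_s$ plus terms of higher weight.
Every term containing $\mu$ or $\pth$ has weight greater than $s$.
\end{proof}

A {\it generator} is a pair $G=(Y,T)\in\LL\times\OO$. It acts on $\LL$ by
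\[
Gw:=[Y,w]+Tw ,
\]
and it is homogeneous of weight $n$ if $Y$ and $T$ are. A transformation is
{\it near-identity} if, at the origin and for $\mu=0$, its linear part is a
rotation about the axis and its time factor is $1$. In the usual Lie series
form, these transformations are the operators $e^G$ with $G$ of positive weight.
Such a $G$ raises weights, so
\begin{equation}\label{lead}
e^Gw-w\ \text{ and }\ Gw\ \text{ have the same leading term, or both vanish.}
\end{equation}
These leading terms are called {\it removable}. Together with zero, they form a
vector space in each weight. A {\it style} selects a complement to this space,
and the simplest normal form has its terms in the selected complements.

\section{The removable terms}\label{secRem}

The first approximation to $Gw$ is $dG:=GX$. The operator $d$ is linear over
$\R[[\mu]]$ and raises weights by $r$. In computing its kernel and image we may
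therefore omit $\mu$ and work with polynomials.

We replace a planar field $Y=A\px+Bu\pu$ by the function
\[
YH=u\bigl(amx^rA+(2u+ax^m)B\bigr).
\]
These functions fill the ideal $J:=(x^ru,u^2)$ of $\R[x,u]$. Since $x^r$ and
$2u+ax^m$ are coprime, $YH=0$ holds exactly when $Y$ is a polynomial multiple of
$X$. Moreover,
\begin{equation}\label{scalar}
\bigl(d(Y,T)\bigr)H=-X(YH).
\end{equation}
The multiples of $X$ lie in $\im d$. Hence {\it the map $Y\mapsto YH$ identifies
planar fields modulo $\im d$ with $J/X(J)$}. It is convenient to use also the
slightly larger ideal
\[
U:=u\,\R[x,u]=J\oplus\operatorname{span}\{u,xu,\dots,x^{r-1}u\}.
\]
Note that $J$ is the part of $U$ of weight at least $m+r$, so $X(U)\subseteq J$.

\begin{lem}\label{key}
\begin{itemize}
\item[\rm(i)] The kernel of $X$ on $U$ is spanned by $H,H^2,H^3,\dots$
\item[\rm(ii)] The functions $E_kH$ with $k\ge0$ and $k\not\equiv_{2m}-1$ form a
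basis of $J/X(U)$.
\item[\rm(iii)] For $j,k\ge0$, the function $H^j\,E_kH$ is congruent modulo
$X(U)$ to $E_{k+2mj}H$ times a nonzero constant.
\end{itemize}
\end{lem}

\begin{proof}
Fix $n\ge m$. The monomials of $U$ of weights $n$ and $n+r$ are
$p_j=x^{n-mj}u^j$ and $q_j=x^{n+r-mj}u^j$ respectively, where $j\ge1$ and the
exponents are nonnegative. We have
\begin{equation}\label{bidiag}
Xp_j=a(n-2mj)\,q_j+2(n-mj)\,q_{j+1}.
\end{equation}
The last coefficient is nonzero whenever $q_{j+1}$ exists, so $q_1$ spans the
cokernel. If $m\nmid n$, there is one more $q$ than there are $p$'s. The
cokernel then has dimension one and the kernel is zero. If $m\mid n$, the matrix
is square and triangular, and it is singular exactly when $2m\mid n$. In the
singular case the cokernel and kernel have dimension one, and $H^{n/2m}$ spans
the kernel. This proves (i). Putting $n=k+m+1$, we also see that the monomials
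\[
e_k:=x^{k+m}u,\qquad k\ge0,\quad k\not\equiv_{2m}-1,
\]
form a basis of $J/X(U)$.

Now let $k\ge0$ be arbitrary and compute modulo $X(U)$. The case $j=1$ of
\eqref{bidiag} reads $2(k+1)x^ku^2\equiv a(m-k-1)e_k$. Therefore
\[
E_kH=2x^ku^2+a(m+1)e_k\equiv\frac{am(k+2)}{k+1}\,e_k,
\qquad
x^kH\equiv\frac{a(k+m+1)}{2(k+1)}\,e_k .
\]
The first formula gives (ii). The second, together with
\[
X(x^{k+m+1}H)=(k+m+1)\bigl(2He_k+ax^{k+2m}H\bigr),
\]
shows that $He_k$ is congruent to $e_{k+2m}$ times a nonzero constant. Since
$X(U)$ is stable under multiplication by $H$, (iii) follows by induction on $j$.
\end{proof}

A generator in $\ker d$ can still act through the term $\beta E_s$. Let
$D:=x\px+mu\pu$, so that $DH=2mH$, $[D,X]=rX$ and $[D,E_s]=sE_s$. The generators
\[
S_j:=(H^jD,\,-rH^j),\qquad j\ge0,
\]
have weight $2mj$. They satisfy $S_jX=0$ and
$S_jE_s=(s-r)H^jE_s-E_s(H^j)\,D$. Applying the last field to $H$ gives
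\begin{equation}\label{bracket}
(S_jE_s)H=(s-r-2mj)\,H^j\,E_sH .
\end{equation}
This identity explains the set $K$ in \eqref{K}. With spans taken over
$\R[[\mu]]$, define
\begin{align*}
\KK&:=\operatorname{span}\{S_jE_s\mid j\ge0,\ 2mj\ne s-r\},\\
\NN&:=\operatorname{span}\bigl(\{F_{-1},\dots,F_{r-2}\}\cup\{E_k\mid k\in K\}
\cup\{\pth,x\pth,\dots,x^r\pth\}\bigr).
\end{align*}

\begin{lem}\label{split}
\begin{itemize}
\item[\rm(i)] $\LL=\im d+\KK+\NN$. If $s\not\equiv_{2m}-1$, the sum is direct
and the fields spanning $\KK$ are independent over $\R[[\mu]]$.
\item[\rm(ii)] Over $\R[[\mu]]$, the kernel of $d$ is spanned by the $S_j$, by
$(\pth,0)$, and by the pairs $(\varphi X,X\varphi)$ with $\varphi\in\OO$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $d$ acts separately on the phase and on the amplitude. In $\LL$ we
have $d(x^i\pth,0)=-ai\,x^{i+r}\pth$. So in the phase the kernel is spanned by
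$\pth$, and $\pth,\dots,x^r\pth$ form a basis of the cokernel.

(i) The kernel of $X$ on $U$ lies in $J$, by Lemma \ref{key}(i). Hence
$X(U)/X(J)$ has the basis $X(x^{k+1}u)=-F_kH$, $-1\le k\le r-2$. By Lemma
\ref{key}(ii), the fields
\[
F_{-1},\dots,F_{r-2}\qquad\text{and}\qquad E_k\quad(k\not\equiv_{2m}-1)
\]
form a basis of the planar fields modulo $\im d$. This settles the case
$s\equiv_{2m}-1$. Otherwise, note that $X(U)$ and $X(J)$ agree in the weight of
\eqref{bracket}, since $s>r-2$. By \eqref{bracket} and Lemma \ref{key}(iii), we
may then replace $E_{s+2mj}$ in this basis by $S_jE_s$ whenever $2mj\ne s-r$.

(ii) Let $Y$ be planar and $d(Y,T)=0$. By \eqref{scalar} and Lemma \ref{key}(i),
$YH$ is a combination of the functions $(H^jD)H=2mH^{j+1}$. After subtracting a
combination of the $S_j$ we have $YH=0$. Then $Y=\varphi X$, and
$0=d(Y,T)=(T-X\varphi)X$.
\end{proof}

Lemma \ref{split}(i) suffices for the existence of the normal form. The next
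proposition shows that the normal form cannot be simplified.

\begin{prop}\label{rigid}
Let $w$ be prepared and $s\not\equiv_{2m}-1$. Let $G$ be any generator with
$Gw\ne0$, and let $W$ be the leading term of $Gw$. If $s\equiv_{2m}r$, assume
that $W$ has weight at most $2s-r$. Then $W\notin\NN$. If $G$ has positive
weight, then also $W\notin\R E_s$.
\end{prop}

\begin{proof}
Choose a graded complement $\mathscr M$ to $\ker d$ in the space of generators.
The generators $(\pth,0)$ and $(\varphi w,w\varphi)$ annihilate $w$, and for
homogeneous $\varphi$ the latter has leading term $(\varphi X,X\varphi)$. Using
Lemma \ref{split}(ii) to split off leading terms one weight at a time, we obtain
\[
G=G_0+G_1+G_2,\qquad G_0w=0,\qquad G_1\in\mathscr M,\qquad
G_2=\sum_jc_j(\mu)S_j,
\]
where no summand has lower weight than $G$.

Suppose that $s-r=2mq$ for an integer $q$. Then \eqref{bracket} gives
$S_qE_s=\varphi X$ with $\varphi$ of weight $2(s-r)$. In the decomposition we
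use $S_q-(0,\beta\varphi)$ in place of $S_q$. This generator has the same
leading term as $S_q$, and it sends $w$ to terms of weight greater than $2s-r$.
It therefore does not affect $W$, and we may drop it from $G_2$.

If $G_1\ne0$, the leading term of $G_1w$ lies in $\im d$, because $d$ is
injective on $\mathscr M$. If $G_2\ne0$, the leading term of $G_2w$ lies in
$\KK$, because $G_2X=0$ and the fields spanning $\KK$ are independent. By Lemma
\ref{split}(i) these two leading terms cannot cancel. So $W\in\im d\oplus\KK$,
and hence $W\notin\NN$.

If $G$ has positive weight, then $G_2w$ has only terms of weight greater than
$s$. A leading term of weight $s$ must then lie in $\im d$, whereas
$E_s=(s-r)^{-1}S_0E_s$ lies in $\KK$.
\end{proof}

\section{The universal asymptotic unfolding}\label{secUn}

List the elements of $K$ as $k_{r+1}<k_{r+2}<\cdots$. Those smaller than $s$ are
$k_{r+1},\dots,k_N$, where
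\[
N:=r+s-\Bigl\lfloor\frac{s}{2(r+1)}\Bigr\rfloor .
\]

\begin{thm}[Universal unfolding]\label{main}
Assume \eqref{hyp}.
\begin{itemize}
\item[\rm I.] There are constants $\beta_s\ne0$, $\beta_{k_i}$, $\gamma_i$ and
formal series $\nu_i(\mu)$, $\omega_i(\mu)$ vanishing at $\mu=0$ such that
\eqref{sys} is equivalent to
\begin{equation}\label{NF}
\begin{split}
(1+\omega_0)\pth&+2u\px+aF_r+\beta_sE_s+\sum_{i=1}^r\nu_iF_{i-2}
+\sum_{i=r+1}^N\nu_iE_{k_i}\\
&+\sum_{i>N}(\beta_{k_i}+\nu_i)E_{k_i}
+\sum_{i=1}^r(\gamma_i+\omega_i)x^i\pth .
\end{split}
\end{equation}
Passing to the angle $\theta-\omega_0t$ deletes $\omega_0$.

\item[\rm II.] If $s\not\equiv_{2m}-1$, then
\begin{equation}\label{UU}
\begin{aligned}
\dot x&=2\rho^2+ax^{r+1}+\beta_sx^{s+1}+\sum_{i=1}^r\nu_ix^{i-1}
+\sum_{i=r+1}^N\nu_ix^{k_i+1},\\
\dot\rho&=\frac\rho2\Bigl(-a(r+1)x^r+\beta_sx^s-\sum_{i=2}^r(i-1)\nu_ix^{i-2}
+\sum_{i=r+1}^N\nu_ix^{k_i}\Bigr),\\
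\dot\theta&=1+\sum_{i=1}^r(\gamma_i+\omega_i)x^i
\end{aligned}
\end{equation}
is an $(s+1)$-universal asymptotic unfolding normal form for \eqref{sys}.

\item[\rm III.] If $s\not\equiv_{2m}-1$ and $s\not\equiv_{2m}r$, then \eqref{NF}
is the simplest normal form to all orders. Two fields of this form that are
related by a near-identity transformation are equal.
\end{itemize}
\end{thm}

The condition $s\not\equiv_{2m}-1$ is the convention of \cite{GS}, where $s$ is
read off after the terms $E_k$ with $k\equiv_{2m}-1$ have been removed; see the
paragraph following \cite[Theorem 3.6]{GS}. By the proof of Lemma \ref{split},
these terms lie in $\im d$.

\begin{proof}
{\it Part I.} By Lemma \ref{prep} we may assume that $w$ is prepared, and we put
$\beta_s=\beta$. Let $n>s$. By Lemma \ref{split}(i), the part of $w$ of weight
$n$ can be written as
\[
dG_1+\beta\,G_2E_s+W,\qquad W\in\NN,
\]
where $G_1$ is homogeneous of weight $n-r$, and $G_2=\sum c_j(\mu)S_j$ is
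homogeneous of weight $n-s$. Put $G=G_1+G_2$. Since $G_2X=0$,
\[
Gw=dG_1+\beta\,G_2E_s+(\text{terms of weight}>n).
\]
Hence $e^{-G}$ leaves the weights below $n$ unchanged and replaces the part of
weight $n$ by $W$. Do this for $n=s+1,s+2,\dots$ The weights of the generators
tend to infinity, so the transformations converge formally.

The limit is $X+\beta E_s$ plus an element of $\NN$ whose terms have weight
greater than $s$. In particular $\nu_1,\dots,\nu_N$ vanish at $\mu=0$. So does
$\omega_0$, because the linear part of $w$ at $\mu=0$, in the variables $x,y,z$,
remains zero. This is \eqref{NF}.

{\it Part III.} Suppose that $\pth+w$ and $\pth+e^Gw$ are distinct fields of the
form \eqref{NF}. The leading term of their difference lies in $\NN$ or in
$\R E_s$. This contradicts \eqref{lead} and Proposition \ref{rigid}, by which no
such term is removable.

{\it Part II.} The field $E_k$ has degree $k+1$. So, once $\omega_0$ is deleted,
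the $(s+1)$-jet of \eqref{NF} is \eqref{UU}. Replacing $\nu_i(\mu)$ and
$\omega_i(\mu)$ by Taylor polynomials gives condition (a) of Definition
\ref{def}.

The proof of part I shows that every homogeneous field of weight greater than
$s$ is removable modulo $\NN$. In these weights we therefore take the style
inside $\NN$; it is all of $\NN$ when $s\not\equiv_{2m}r$. The simplest normal
form of any perturbation, computed to any finite order, then has the shape
\eqref{NF}, and its $(s+1)$-jet is \eqref{UU}. To obtain (b) and (c) it remains
to see that no term of \eqref{UU} is superfluous.

Let $\pth+w_0$ be the normal form at $\mu=0$, and apply Proposition \ref{rigid}
to $w_0$, without parameters. First, $E_s$ is not removable. Next, the fields
multiplied by $\nu_1,\dots,\nu_N,\omega_1,\dots,\omega_r$ lie in $\NN$ and have
weight at most $s+r+1$. When $s\equiv_{2m}r$ this is less than $2s-r$, because
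then $s\ge3r+2$. Hence no element of $\NN$ involving one of these fields is
removable, or is of the form $Gw_0$ for any generator $G$. This proves (b).

Finally, a transformation that is the identity at $\mu=0$ changes
$\partial w/\partial\mu_l|_{\mu=0}$ by a field of the form $Gw_0$. If it
preserves the shape \eqref{NF}, it therefore cannot alter the linear parts of
$\nu_1,\dots,\nu_N,\omega_1,\dots,\omega_r$. The general perturbation of
$\pth+w_0$ contains the corresponding fields with independent coefficients, so
for it these linear parts are independent. No parameter can be omitted, and (c)
follows.
\end{proof}

\section{Illustrating examples and the choice of equivalence}\label{secEx}

\begin{exm}[The resonant term]\label{counter}
Let $s\equiv_{2m}r$. We claim that $\pth+X+E_s+E_{2s-r}$ is not equivalent to
any field \eqref{NF} in which $E_{2s-r}$ is absent.

An equivalence acts on the amplitude as a constant scaling of $x$, $u$ and time,
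followed by a near-identity transformation. The scaling multiplies each of
$u\px$, $F_k$ and $E_k$ by a nonzero constant, and the near-identity
transformation preserves the leading term. So the scaled amplitude must be
$X+\beta E_s+\beta'E_{2s-r}$, where $\beta\beta'\ne0$ and $X$ is the leading
term of the target. Its difference from the target amplitude has a leading term
of weight at most $2s-r$, lying in $\NN$ or in $\R E_s$. This contradicts
\eqref{lead} and Proposition \ref{rigid}.

The first instance is $r=1$, $s=5$:
\[
\dot x=2\rho^2+x^2+x^6+x^{10},\qquad
\dot\rho=-x\rho+\tfrac12(x^5+x^9)\rho,\qquad\dot\theta=1 .
\]
Here \cite[Theorem 4.1]{GS} would remove $E_9$.
\end{exm}

\begin{rem}[The amplitude]\label{robust}
Example \ref{counter} and the uniqueness of the amplitude remain valid if
arbitrary formal orbital equivalences between symmetric fields are admitted as
well. Indeed, a symmetric time rescaling acts on the amplitude in the same way
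in either frame. The linear part of any equivalence sends $\pth$ to a multiple
of itself, so it acts on $(x,u)$ by a scaling.

It remains to consider symmetric fields $v$ and $v'=e^Gv$ with $G$ not
symmetric. Grade by ordinary degree in $x,y,z$, giving $\mu$ degree two. The
leading term of $Gv$ is that of $v'-v$, so it is symmetric. It is therefore also
the leading term of $\bar Gv$, where $\bar G$ is the average of $G$ over
rotations. Thus $e^{\bar G}v$ agrees with $v'$ to a higher order than $v$ does.
By repetition, symmetric transformations carry $v$ to $v'$ up to any prescribed
order. This is all that the leading term arguments require.
\end{rem}

\begin{exm}[The phase]
The phase equation in \eqref{UU} does depend on the convention about frames.
Suppose first that rotating frames are forbidden, and take $r=1$, $s=2$ and
$v=X+E_2+(1+\mu)\pth$. This field is itself prepared, so Proposition
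\ref{rigid} applies with $v$ in place of $w$. With Remark \ref{robust}, it shows
that $v$ cannot be brought to the form \eqref{NF} with $\omega_0=0$.

Suppose instead that all time rescalings are allowed in both frames. Dividing
$v$ by $\dot\theta$, and then applying (T2) with the inverse factor, restores
the amplitude and gives $\dot\theta=1$. All $\gamma_i$ and $\omega_i$ would then
be redundant. The transformations (T1)--(T3), which follow the procedure of
\cite{GS}, give exactly the phase stated there.
\end{exm}

\end{document}
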